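\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\rad}[1]{\lVert #1\rVert_{\mathrm{Rad}}}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
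\numberwithin{equation}{section}

\begin{document}

\title{Product Hardy spaces of UMD-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize product Hardy spaces by maximal functions when the values lie in an arbitrary UMD space. For dyadic martingales with any number of parameters, and for every $0<p<\infty$, the strong maximal function and the decoupled square function have comparable $L^p$ norms, and there is an atomic decomposition. It follows that conjugation preserves the maximal Hardy space $H^p$ of the polydisc. This is the Banach space-valued form of a theorem of Gundy and Stein.

Pisier's property $(\alpha)$ is not assumed, so the results cover the reflexive Schatten classes. The cut-offs of the scalar theory, which would require this property, are replaced by multipliers that can be estimated by decoupling.

The atomic decomposition also shows that multi-parameter dyadic paraproducts are bounded on $L^p(E)$ for every UMD space $E$.
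\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper carries the maximal function theory of product Hardy spaces over to Banach space-valued functions. The number $N$ of parameters is arbitrary, the exponent is any $p\in(0,\infty)$, and the only assumption on the Banach space is the UMD property.

We start from the scalar theory. Let $\cD$ be the system of dyadic cubes of $\R^d$. A \emph{rectangle} is a product $R=I_1\times\dots\times I_N\subset\R^{dN}$ of cubes $I_k\in\cD$, and $\ave{f}_R$ is the average of $f$ over it. The theory concerns the following objects:
\begin{itemize}
\item the \emph{Haar projections} $D_R:=D_{I_1}\otimes\dots\otimes D_{I_N}$, where
\[
D_If:=\sum_{I'\text{ child of }I}\ave{f}_{I'}1_{I'}-\ave{f}_I1_I,
\]
and the \emph{finite Haar sums}, that is, the functions $f=\sum_RD_Rf$ with finitely many non-zero terms;
\item the \emph{strong maximal function} $Mf(x):=\sup_{R\ni x}\abs{\ave{f}_R}$;
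\item the \emph{square function} $Sf:=\big(\sum_R1_R\ave{\abs{D_Rf}^2}_R\big)^{1/2}$.
\end{itemize}
The basic fact is that $\norm{Mf}_p\eqsim\norm{Sf}_p$. For $p>1$ this follows by iterating one-parameter inequalities. For $p\leq1$ the iteration breaks down, since a supremum over one parameter cannot be moved past an integral in another. The two-parameter theorem is due to Brossard \cite{Brossard}, and the corresponding atomic decomposition to Bernard \cite{Bernard}; see also \cite{Weisz}.

On the analytic side, Burkholder, Gundy and Silverstein \cite{BGS} showed that a harmonic function on the disc has its non-tangential maximal function in $L^p$ if and only if it is the real part of an $H^p$ function. Gundy and Stein \cite{GS} extended this to the polydisc, building on work of Malliavin and Malliavin \cite{MM}. Merryfield \cite{Merryfield} gave another approach, and Chang and Fefferman \cite{CF} developed the atomic theory. Recent scalar results in this line include \cite{CFLY,Martikainen,FSproduct}.

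A Banach space $(E,\abs{\,\cdot\,}_E)$ is a \emph{UMD space} if $E$-valued martingale differences are unconditional in $L^q$ for $1<q<\infty$. In one parameter, this is exactly the condition under which the theory of $H^1$ survives, by the work of Burkholder \cite{Burkholder}, Bourgain \cite{Bourgain} and Blasco \cite{Blasco}. In several parameters, the range $p>1$ again follows by iteration. As far as we know, the range $p\leq1$ has remained open for general UMD spaces, even for $N=2$ and $p=1$.

There are two obstacles. The scalar proof of $\norm{Mf}_p\lesssim\norm{Sf}_p$ keeps the terms $D_Rf$ for a selected family of rectangles and discards the rest. For $N\geq2$, arbitrary selections are bounded on $L^q(E)$ only if $E$ has Pisier's property $(\alpha)$ \cite{Pisier}. This property is a standard hypothesis of multi-parameter vector-valued analysis \cite{HP,HMV}, and it fails in the Schatten classes $S^q$ with $q\neq2$. The scalar proofs of the converse inequality rest on a Green or It\^o formula for $\abs{f}^2$. They are tied to Hilbert spaces, and property $(\alpha)$ does not help with them.

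We now state the results. The maximal function of an $E$-valued function is defined as above, with the norm in place of the absolute value. The square function is defined by decoupling.

\begin{definition}[Decoupled square function]
For $k=1,\dots,N$ and $I\in\cD$, let $y^k_I$ be a uniformly distributed point of $I$, and let $\eps^k_I$ be a random sign, all of these being independent. For $R=I_1\times\dots\times I_N$, put $y_R:=(y^1_{I_1},\dots,y^N_{I_N})$ and $\eps_R:=\eps^1_{I_1}\cdots\eps^N_{I_N}$. For an $E$-valued finite Haar sum $f$, let
\[
Sf(x):=\Big(\E\Big|\sum_R\eps_R1_R(x)D_Rf(y_R)\Big|_E^2\Big)^{1/2}.
\]
\end{definition}

For scalar functions this is the square function introduced above. Note that the signs $\eps_R$ are products, and are not independent of each other.

\begin{theorem}[Maximal and square functions are comparable]\label{thm:main}
Let $E$ be a UMD space, $N\geq1$ and $0<p<\infty$. Then
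\[
\norm{Mf}_{p}\eqsim_{E,N,d,p}\norm{Sf}_{p}
\]
for all finite Haar sums $f:\R^{dN}\to E$.
\end{theorem}

Both halves of the proof use the following decomposition.

\begin{theorem}[Atomic decomposition]\label{thm:atoms}
Let $E$ be a UMD space, $0<p<\infty$ and $1<q<\infty$. Every finite Haar sum $f:\R^{dN}\to E$ can be written as $f=\sum_{\mu\in2^\Z}a_\mu$ so that, for some sets $U_\mu$ and numbers $w_\mu\geq\abs{U_\mu}$,
\begin{enumerate}
\item[(i)] $D_Ra_\mu$ is a scalar multiple of $D_Rf$, and it vanishes unless $R\subseteq U_\mu$;
\item[(ii)] $\norm{a_\mu}_q\lesssim\mu\,w_\mu^{1/q}$;
\item[(iii)] $\sum_\mu\mu^pw_\mu\lesssim\norm{Sf}_p^p$.
\end{enumerate}
The series converges absolutely in the finite-dimensional space spanned by the functions $D_Rf$. The constants depend only on $E,N,d,p,q$.
\end{theorem}

Next we turn to the polydisc. Let $E$ be a complex Banach space. A function $u:\D^N\to E$ that is harmonic in each variable has an expansion
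\[
u(z)=\sum_{j\in\Z^N}c_jz_1^{[j_1]}\cdots z_N^{[j_N]},\qquad z^{[j]}:=\begin{cases}z^j,&j\geq0,\\ \bar z^{\abs{j}},&j<0.\end{cases}
\]
For $\sigma\in\{-1,0,1\}^N$, let $u^\sigma$ be the part of this series where $\sgn j_k=\sigma_k$ for all $k$. The conjugate function of $u$ in the $k$th variable is $-i\sum_\sigma\sigma_ku^\sigma$. Let $\Gamma(\zeta):=\{z\in\D:\abs{z-\zeta}\leq2(1-\abs{z})\}$ for $\zeta\in\T$, and let
\[
u^*(\zeta_1,\dots,\zeta_N):=\sup\{\abs{u(z)}_E:z\in\Gamma(\zeta_1)\times\dots\times\Gamma(\zeta_N)\}.
\]

\begin{theorem}[Gundy--Stein theorem in UMD spaces]\label{thm:polydisc}
Let $E$ be a complex UMD space, $N\geq1$ and $0<p<\infty$. If $u:\D^N\to E$ is harmonic in each variable, then
\[
\norm{u^*}_{L^p(\T^N)}\eqsim\sum_\sigma\sup_{0<r<1}\norm{u^\sigma(r\,\cdot\,)}_{L^p(\T^N;E)}\eqsim\sum_\sigma\norm{(u^\sigma)^*}_{L^p(\T^N)},
\]
with constants depending only on $E,N,p$. In particular, conjugation in each variable is bounded with respect to $\norm{u^*}_{L^p(\T^N)}$.
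\end{theorem}

\begin{remark}
The hypothesis on $E$ cannot be weakened. Each of Theorems \ref{thm:main} and \ref{thm:polydisc} contains its own one-parameter case, which for $p=1$ implies the UMD property \cite{Burkholder,Blasco}.
\end{remark}

For a scalar finite Haar sum $b$ and a set $U$ of finite positive measure, let $b_U:=\sum_{R\subseteq U}D_Rb$. The \emph{product BMO norm} is $\norm{b}_{\BMO}:=\sup_U\abs{U}^{-1/2}\norm{b_U}_2$.

\begin{corollary}[Product paraproducts are bounded]\label{cor:para}
Let $E$ be a UMD space, $N\geq1$ and $1<p<\infty$. Then $\Pi_bf:=\sum_R\ave{f}_RD_Rb$ satisfies
\[
\norm{\Pi_bf}_{L^p(\R^{dN};E)}\lesssim_{E,N,d,p}\norm{b}_{\BMO}\norm{f}_{L^p(\R^{dN};E)}.
\]
\end{corollary}

For UMD function lattices, estimates of this kind were proved by Hyt\"onen, Martikainen and Vuorinen \cite{HMV} by means of lattice maximal functions.

We close the introduction by describing the method and its sources. The starting point is a device of H\"anninen and Hyt\"onen \cite[Lemma 5.1]{HH}, who used it for one-parameter paraproducts with operator-valued symbols. After decoupling, a martingale difference is constant in the space variable, so it can be moved under an average. Stein's inequality then removes the average, and what remains is a pointwise estimate. We observe that these steps can be repeated in each variable without property $(\alpha)$. The outcome is that polynomials in the averages $\ave{h}_R$ of scalar functions are admissible Haar multipliers, although sharp cut-offs are not. In Section \ref{sec:atoms} we build atoms from such polynomials, starting from the level sets of $Sf$ as in \cite{Bernard,Brossard,CF}.

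For the converse inequality, in Section \ref{sec:converse}, we use randomized stopping times in one variable after another. Only the first variable carries a Rademacher sum in this argument. The errors are small multiples of $\norm{Sf}_p$, and they are absorbed with the help of Theorem \ref{thm:atoms}. In Section \ref{sec:polydisc} we view conjugation as a rotation of the increments of a planar martingale, an idea familiar from \cite{BGS}. The decoupled square function is unchanged by this rotation.

Our martingale results concern dyadic filtrations. Irregular filtrations raise a separate question, studied for scalar functions by Rzeszut \cite{Rzeszut}, and we do not address it. Nor do we track the dependence of the constants on $E$.

\section{Preliminaries}

Implicit constants may depend on $E$, $N$, $d$ and the exponents at hand. General references for this section are \cite{HNVW1,HNVW2}.

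\subsection{Maximal functions}
By iterating the inequalities of Doob and of Fefferman and Stein, $M$ is bounded on $L^q$ and on $L^q(\ell^2)$ for $1<q<\infty$. For a measurable set $B$ and $0<\eta<1$, let $\hull_\eta B$ be the union of the rectangles $R$ with $\ave{1_B}_R\geq\eta$. The $L^2$ bound for $M$ gives
\begin{equation}\label{eq:hull}
\abs{\hull_\eta B}\lesssim_\eta\abs{B}.
\end{equation}
We also note that
\begin{equation}\label{eq:local}
\ave{D_{R'}f}_R=0\quad\text{unless}\quad R\subseteq R'.
\end{equation}

\subsection{Rademacher sums}
For a finite family in a Banach space $Y$, put
\[
\rad{(\xi_i)}:=\Big(\E\Big|\sum_i\eps_i\xi_i\Big|_Y^2\Big)^{1/2},
\]
where the signs are independent. By the contraction principle, this norm does not increase when the vectors are multiplied by numbers in $[0,1]$. If $Y$ is a UMD space, then so are $Y^*$ and $L^2(\Omega;Y)$. Moreover, $Y$ has finite cotype and is $K$-convex. We use the last property in the form
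\[
\rad{(\xi_i)}\lesssim_Y\sup\Big\{\Big|\sum_i\ave{\xi_i,\xi_i^*}\Big|:\rad{(\xi_i^*)}\leq1\Big\}.
\]

\begin{proposition}[Stein's inequality in UMD spaces \cite{Bourgain}]\label{prop:stein}
Let $Y$ be a UMD space and $1<q<\infty$. For every finite family of functions $g_I\in L^q(I;Y)$ indexed by cubes $I\in\cD$,
\[
\big\lVert\,\rad{(1_I\ave{g_I}_I)_I}\big\rVert_{L^q(\R^d)}\lesssim_{Y,q}\big\lVert\,\rad{(1_Ig_I)_I}\big\rVert_{L^q(\R^d)}.
\]
\end{proposition}

\begin{lemma}[Averages over small sets]\label{lem:small}
For every UMD space $Y$ there are $C,\gamma>0$ with the following property. Let $(\Omega,\nu)$ be a probability space, let $\pi_i:\Omega\to[0,1]$ satisfy $\nu(\pi_i>0)\leq\rho$, and let $\xi_i\in L^2(\Omega;Y)$. Then
\[
\Big\lVert\Big(\int\pi_i\xi_i\,d\nu\Big)_i\Big\rVert_{\mathrm{Rad}}\leq C\rho^\gamma\Big(\int\rad{(\xi_i)}^2\,d\nu\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $Y^*$ have cotype $s\in[2,\infty)$, and fix $r\in(s,\infty)$. Hyt\"onen and Veraar \cite[Lemma 3.1]{HV} proved that
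\[
\big\lVert\,\rad{(\pi_i\xi_i^*)}\big\rVert_{L^r(\nu)}\lesssim\max_i\norm{\pi_i}_{L^r(\nu)}\rad{(\xi_i^*)}
\]
for all $\xi_i^*\in Y^*$ and all scalar functions $\pi_i$; no independence is required. In our case the maximum is at most $\rho^{1/r}$. Since
\[
\Big|\sum_i\Big\langle\int\pi_i\xi_i\,d\nu,\xi_i^*\Big\rangle\Big|\leq\int\rad{(\xi_i)}\rad{(\pi_i\xi_i^*)}\,d\nu,
\]
the claim follows with $\gamma=1/r$ from the Cauchy--Schwarz inequality and $K$-convexity.
\end{proof}

\subsection{Decoupling in several variables}
The next result is the dyadic case of \cite[Theorem 3.1]{HH}. It goes back to McConnell \cite{McConnell}.

\begin{proposition}[Decoupling in one variable]\label{prop:dec}
Let $Y$ be a UMD space and $1<q<\infty$. For every finite Haar sum $f:\R^d\to Y$,
\[
\norm{f}_q^q\eqsim_{Y,q}\int_{\R^d}\E\Big|\sum_I\eps_I1_I(x)D_If(y_I)\Big|_Y^q\,dx.
\]
\end{proposition}

\begin{corollary}[Square function for $q>1$]\label{cor:Lq}
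Let $E$ be a UMD space and $1<q<\infty$. Then $\norm{Sf}_q\eqsim\norm{f}_q$ for all finite Haar sums $f:\R^{dN}\to E$.
\end{corollary}

\begin{proof}
Let first $N=1$. For fixed $x$, the random sum in Proposition \ref{prop:dec} has the same law as
\[
\sum_{I\ni x}\ \sum_{I'\text{ child of }I}\eps_{I'}1_{I'}(y_I)\ave{D_If}_{I'}.
\]
By Jensen's inequality and the contraction principle, each of its $L^s$ norms, $1\leq s<\infty$, lies between $2^{-d}$ and $1$ times that of the same sum without the indicators. By the Kahane--Khintchine inequality, its $L^q$ and $L^2$ norms are therefore comparable. This settles the case $N=1$.

In general, apply this case in each variable in turn. At the $k$th step the values lie in the UMD space of $E$-valued square integrable functions of $y^1,\eps^1,\dots,y^{k-1},\eps^{k-1}$.
\end{proof}

Together with the boundedness of $M$, this proves Theorem \ref{thm:main} for $p>1$. For scalar functions, the inequality $\norm{Sf}_q\lesssim\norm{f}_q$ extends to all of $L^q$ by density. We write $S_k$ for the one-parameter square function in the $k$th variable.

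\section{The square function controls the maximal function}\label{sec:atoms}

\subsection{Averages as Haar multipliers}
For a locally integrable function $h$ and a finite Haar sum $f$, let
\[
T_hf:=\sum_R\ave{h}_RD_Rf.
\]
The following lemma is the multi-parameter form of the device from \cite{HH} described in the introduction.

\begin{lemma}[Moving the differences under the averages]\label{lem:key}
Let $E$ be a UMD space and $1<q<\infty$. Suppose that one of $h$ and $f$ is scalar-valued and the other is $E$-valued. Then
\[
\norm{T_hf}_q\lesssim\big\lVert\,\abs{h}\,Sf\big\rVert_q.
\]
In particular, $\norm{T_hf}_q\lesssim\norm{h}_r\norm{f}_s$ if $1/q=1/r+1/s$ and $r,s<\infty$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:Lq}, it suffices to estimate the norm in $L^q(dx;L^2(y,\eps;E))$ of
\[
\sum_R\eps_R1_R(x)\ave{h}_RD_Rf(y_R)=\sum_R\eps_R1_R(x)\big\langle h(\,\cdot\,)D_Rf(y_R)\big\rangle_R.
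\]
The equality holds because $D_Rf(y_R)$ does not depend on the variable of integration.

Fix $x_2,\dots,x_N$, and group the terms according to $I_1$. The sum then has the form $\sum_{I_1}\eps^1_{I_1}1_{I_1}(x_1)\ave{g_{I_1}}_{I_1}$, where $g_{I_1}$ takes values in the UMD space $L^2(y,\eps^2,\dots,\eps^N;E)$. Proposition \ref{prop:stein} removes the average over $I_1$. The averages over $I_2,\dots,I_N$ are removed in the same way, one at a time. We are left with
\[
h(x)\sum_R\eps_R1_R(x)D_Rf(y_R),
\]
whose norm in $L^2(y,\eps;E)$ is $\abs{h(x)}\,Sf(x)$. The last assertion follows from H\"older's inequality and Corollary \ref{cor:Lq}.
\end{proof}

\subsection{Splitting an indicator at a small height}
The averages of $1_B$ have tails far away from $B$. To cut these off, we use a Calder\'on--Zygmund decomposition of the scalar function $1_B$, for which sharp cut-offs are allowed.

\begin{lemma}[Small functions with the same distant averages]\label{lem:split}
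Let $B\subset\R^{dN}$ have finite measure, and let $0<t\leq1$. There are a set $B_t$ and a real function $h_{B,t}$ such that
\begin{enumerate}
\item[(i)] $\abs{B_t}\lesssim t^{-2}\abs{B}$;
\item[(ii)] $\ave{h_{B,t}}_R=\ave{1_B}_R$ whenever $R\not\subseteq B_t$;
\item[(iii)] $\norm{h_{B,t}}_s\lesssim t^{1-2/s}\abs{B}^{1/s}$ for $2\leq s<\infty$.
\end{enumerate}
For $t=1$ we may, and do, take $h_{B,1}=1_B$ and $B_1=\emptyset$.
\end{lemma}

\begin{proof}
Let $t<1$ and $O:=\{S1_B>t\}$. Since $\norm{S1_B}_2^2=\abs{B}$, we have $\abs{O}\leq t^{-2}\abs{B}$. Put
\[
B_t:=\hull_{1/2}O,\qquad h_{B,t}:=\sum_{R:\ \ave{1_O}_R<1/2}D_R1_B,
\]
the series converging in $L^2$. Then (i) follows from \eqref{eq:hull}. If $R\not\subseteq B_t$, then every $R'\supseteq R$ occurs in the sum, so (ii) follows from \eqref{eq:local}.

Let $g$ be a finite partial sum of the series. Since $g$ is scalar, and $\ave{1_{O^c}}_R>1/2$ for its rectangles, we have $Sg\leq2S(T_{1_{O^c}}g)$. By Corollary \ref{cor:Lq} and Lemma \ref{lem:key},
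\[
\norm{g}_s\lesssim\norm{1_{O^c}Sg}_s\leq\norm{1_{O^c}S1_B}_s\leq t^{1-2/s}\abs{B}^{1/s}.
\]
Fatou's lemma gives (iii).
\end{proof}

\subsection{Construction of the atoms}

\begin{proof}[Proof of Theorem \ref{thm:atoms}]
Fix an integer $m$ with $(m-2)p>2$. Below, $\lambda$ and $\mu$ range over $2^\Z$, and $t$ ranges over $\{1,\frac12,\frac14,\dots\}$. Put
\[
O_\lambda:=\{Sf>\lambda\},\qquad F_\lambda:=O_{\lambda/2}\setminus O_\lambda.
\]
Since $Sf$ is a compactly supported step function, only finitely many $F_\lambda$ are non-empty.

Suppose that $D_Rf\neq0$. For $x\in R$, multiplying the sum that defines $Sf(x)$ by $\eps_R$ and averaging over the signs shows that $Sf(x)^2\geq\ave{\abs{D_Rf}_E^2}_R>0$. Hence $\ave{1_{O_\lambda}}_R=1$ for small $\lambda$, and a telescoping sum gives
\begin{equation}\label{eq:unity}
1=\sum_\lambda\big(\ave{1_{O_{\lambda/2}}}_R^m-\ave{1_{O_\lambda}}_R^m\big)=\sum_\lambda\ave{1_{F_\lambda}}_R\,P_{\lambda,1}(R),
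\end{equation}
where, in the notation of Lemma \ref{lem:split},
\[
P_{\lambda,t}(R):=\sum_{i=0}^{m-1}\ave{h_{O_{\lambda/2},t}}_R^{\,i}\,\ave{h_{O_\lambda,t}}_R^{\,m-1-i}.
\]
Define
\[
a_{\lambda,t}:=\sum_R\ave{1_{F_\lambda}}_R\big(P_{\lambda,t}(R)-P_{\lambda,t/2}(R)\big)D_Rf.
\]
By Lemma \ref{lem:split}(iii), $P_{\lambda,t}(R)\to0$ as $t\to0$. Thus \eqref{eq:unity} gives $f=\sum_{\lambda,t}a_{\lambda,t}$.

Let $U_{\lambda,t}$ be the union of the four sets $(O_{\lambda'})_{t'}$ with $\lambda'\in\{\lambda/2,\lambda\}$ and $t'\in\{t/2,t\}$. Then $\abs{U_{\lambda,t}}\lesssim t^{-2}\abs{O_{\lambda/2}}$. If $R\not\subseteq U_{\lambda,t}$, then both $P_{\lambda,t}(R)$ and $P_{\lambda,t/2}(R)$ equal $P_{\lambda,1}(R)$, so that $D_Ra_{\lambda,t}=0$.

To estimate $a_{\lambda,t}$, let $s:=mq$. As $Sf\leq\lambda$ on $F_\lambda$, the first assertion of Lemma \ref{lem:key} gives
\[
\norm{T_{1_{F_\lambda}}f}_s\lesssim\lambda\abs{O_{\lambda/2}}^{1/s}.
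\]
The function $a_{\lambda,t}$ is a signed sum of $2m$ terms. Each of them is obtained from $T_{1_{F_\lambda}}f$ by applying $m-1$ operators $T_h$ with $\norm{h}_s\lesssim t^{1-2/s}\abs{O_{\lambda/2}}^{1/s}$. By the second assertion of Lemma \ref{lem:key}, these operators take us through the exponents $s/2,s/3,\dots,s/m=q$. Since $2(m-1)/s\leq2/q$, we obtain
\begin{equation}\label{eq:molecule}
\norm{a_{\lambda,t}}_q\lesssim\lambda t^{m-1}\big(t^{-2}\abs{O_{\lambda/2}}\big)^{1/q}.
\end{equation}
In particular, the double series converges absolutely.

Finally, we group the terms according to the value of $\mu=\lambda t^{m-2}$. Writing $\lambda(\mu,t):=\mu t^{2-m}$, put
\[
a_\mu:=\sum_ta_{\lambda(\mu,t),t},\qquad U_\mu:=\bigcup_tU_{\lambda(\mu,t),t},\qquad w_\mu:=C\sum_tt^{-2}\abs{O_{\lambda(\mu,t)/2}},
\]
where $C\geq1$ is so large that $\abs{U_\mu}\leq w_\mu$. Property (i) is clear. By \eqref{eq:molecule}, $\norm{a_\mu}_q\lesssim\sum_t\mu t\,w_\mu^{1/q}$, which is (ii). For (iii),
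\[
\sum_\mu\mu^pw_\mu=C\sum_tt^{(m-2)p-2}\sum_\lambda\lambda^p\abs{O_{\lambda/2}}\lesssim\norm{Sf}_p^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of $\norm{Mf}_p\lesssim\norm{Sf}_p$ for $p\leq1$]
Apply Theorem \ref{thm:atoms} with $q=2$. By \eqref{eq:local},
\begin{equation}\label{eq:atomlocal}
\ave{a_\mu}_R=0\quad\text{unless}\quad R\subseteq U_\mu.
\end{equation}
So $Ma_\mu$ vanishes outside $U_\mu$, and
\[
\norm{Mf}_p^p\leq\sum_\mu\abs{U_\mu}^{1-p/2}\norm{Ma_\mu}_2^p\lesssim\sum_\mu\mu^pw_\mu\lesssim\norm{Sf}_p^p.\qedhere
\]
\end{proof}

\section{The maximal function controls the square function}\label{sec:converse}

\subsection{Randomized stopping}
Suppose that the averages of a function $\beta$ start below $\eta$. We want to stop before they exceed $2\eta$. An ordinary stopping time would depend irregularly on the other variables. We therefore stop gradually, at a rate bounded by the quadratic variation of $\beta$, and accept a small probability of failure.

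\begin{lemma}[Stopping at the rate of the quadratic variation]\label{lem:stop}
Let $K\in\cD$, let $\ell_0\in2^\Z$ be at most the side length $\ell(K)$, and let $L\geq1$ and $\eta>0$. Suppose that $\beta:K\to[0,1]$ satisfies $\ave{\beta}_K\leq\eta$. For dyadic $Q\subseteq K$ with $\ell(Q)\geq\ell_0$, put
\[
c(Q):=\ave{\abs{D_Q\beta}^2}_Q\quad\text{if }\ell(Q)>\ell_0,\qquad c(Q):=1\quad\text{if }\ell(Q)=\ell_0.
\]
Then there are numbers $\alpha_Q$, indexed by these cubes, and a function $\pi:K\to[0,1]$ such that
\begin{enumerate}
\item[(i)] $\sum_Q\alpha_Q1_Q+\pi=1$ on $K$;
\item[(ii)] $0\leq\alpha_Q\leq Lc(Q)$, and $\alpha_Q=0$ unless $\ave{\beta}_Q\leq2\eta$;
\item[(iii)] $\abs{\{\pi>0\}}\leq\abs{K}/(L\eta^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cT$ consist of those cubes $Q$ for which $\ave{\beta}_{Q'}\leq2\eta$ whenever $Q\subseteq Q'\subseteq K$. For $Q\in\cT$, put
\[
A(Q):=L\sum_{Q\subseteq Q'\subseteq K}c(Q'),\qquad\alpha_Q:=\min\{1,A(Q)\}-\min\{1,A(Q)-Lc(Q)\}.
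\]
Let $\alpha_Q:=0$ for $Q\notin\cT$. Then (ii) holds. If $Q_z$ is the smallest cube of $\cT$ that contains $z$, then $\sum_Q\alpha_Q1_Q(z)=\min\{1,A(Q_z)\}$. Hence (i) holds with $\pi(z):=(1-A(Q_z))_+$.

For (iii), let $g$ be the sum of $D_Q\beta$ over the cubes $Q\in\cT$ with $A(Q)<1$. These cubes have $\ell(Q)>\ell_0$, because $L\geq1$. By orthogonality,
\[
\norm{g}_2^2=\int_K\sum_{Q\in\cT:\ A(Q)<1}c(Q)1_Q\leq\abs{K}/L.
\]
Suppose that $\pi(z)>0$. Then $A(Q_z)<1$, so $\ell(Q_z)>\ell_0$. The child $Q'$ of $Q_z$ that contains $z$ is not in $\cT$, and thus $\ave{\beta}_{Q'}>2\eta$. It follows that $g(z)=\ave{\beta}_{Q'}-\ave{\beta}_K>\eta$. Chebyshev's inequality gives (iii).
\end{proof}

\subsection{A local estimate}
We now single out the first variable. Write $x=(x_1,x')$, and write rectangles as $I\times J$, where $J$ is a rectangle in the last $N-1$ variables. The average $\ave{G}_J$ is a function of $x_1$. For a finite Haar sum $G$ and a collection $\cQ$ of rectangles, let
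\[
V_\cQ G(x):=\sup_{J\ni x'}\Big(\E\Big|\sum_{I\ni x_1:\ I\times J\in\cQ}\eps^1_I\,D_I\ave{G}_J(y^1_I)\Big|_E^2\Big)^{1/2}.
\]
We write $VG$ when $\cQ$ consists of all rectangles. If $N=1$, there is no $J$, and $VG=SG$.

By the contraction principle, $V_\cQ G$ increases with $\cQ$. By Minkowski's inequality, $VG$ is at most the strong maximal function of $S_1G$ in the variable $x'$. Hence
\begin{equation}\label{eq:V}
\norm{VG}_q\lesssim\norm{G}_q,\qquad1<q<\infty.
\end{equation}

\begin{proposition}[Small averages force a small square function]\label{prop:local}
Let $E$ be a UMD space, $2<q<\infty$ and $\delta>0$. There is $\kappa=\kappa(E,N,d,q,\delta)>0$ with the following property. Let $b:\R^{dN}\to[0,1]$ be measurable, and let $G:\R^{dN}\to E$ be a finite Haar sum such that
\begin{equation}\label{eq:hyp}
\ave{b}_{I\times J}<1\quad\Longrightarrow\quad\abs{\ave{G}_{I'\times J}}_E\leq\kappa\ \text{ for every child $I'$ of $I$}.
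\end{equation}
Let $\cQ$ be a collection of rectangles $R$ with $\ave{b}_R\leq2^{-N}$, all contained in a set $U$ of finite measure. Then
\[
\int V_\cQ G\leq\delta\int_U\big(1+(VG)^q\big).
\]
\end{proposition}

\begin{proof}
By monotone convergence we may assume that $\cQ$ is finite. We use induction on $N$.

Let $N=1$. Let $\cQ'$ consist of the dyadic cubes that contain a cube of $\cQ$ and are contained in a cube of $\cQ$. Each $I\in\cQ'$ has $\ave{b}_I<1$. The function $G':=\sum_{I\in\cQ'}D_IG$ vanishes outside $U$. Where it is non-zero, the sum telescopes to $\ave{G}_{I'}-\ave{G}_{I_0}$, with $I_0\in\cQ'$ and $I'$ a child of a cube of $\cQ'$. Thus $\abs{G'}_E\leq2\kappa1_U$ by \eqref{eq:hyp}, and
\[
\int V_\cQ G\leq\int_USG'\lesssim\abs{U}^{1/2}\norm{G'}_2\lesssim\kappa\abs{U}.
\]
This proves the case $N=1$.

Now let $N\geq2$, and put $\eta:=2^{-N}$ and $\mathcal A:=\int_U(1+(VG)^q)$. For the rest of the proof, write points as $(w,z)$ with $z=x_N$, and rectangles as $P\times K$ with $K\in\cD$. Here $P=I\times J$, where $J$ is a rectangle in the variables $x_2,\dots,x_{N-1}$; it is absent if $N=2$. Let $M_N$ be the dyadic maximal operator in $z$. Let $\ell_0$ be the least side length of the cubes $K$ that occur in $\cQ$. The parameters $L\geq1$ and $\delta_0>0$ will be chosen at the end.

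\smallskip
\emph{Step 1: sections.} For $Q\in\cD$ with $\ell(Q)\geq\ell_0$, put
\[
c(P,Q):=\big\langle\abs{D_Q\ave{b1_U}_P}^2\big\rangle_Q\quad\text{if }\ell(Q)>\ell_0,\qquad c(P,Q):=1\quad\text{if }\ell(Q)=\ell_0.
\]
Then $0\leq c(P,Q)\leq1$. For $t\in\{1,\frac12,\frac14,\dots\}$, let $\cQ_{Q,t}$ be the collection of those $P$ for which
\[
P\times K\in\cQ\ \text{ for some }K\supseteq Q,\qquad\ave{b}_{P\times Q}\leq2\eta,\qquad t/2<c(P,Q)\leq t.
\]
Let $U_{Q,t}$ be the union of $\cQ_{Q,t}$, so that $U_{Q,t}\times Q\subseteq U$. Let $G_Q$ and $b_Q$ be the averages of $G$ and $b$ over $z\in Q$. These are functions of $w$, and they inherit \eqref{eq:hyp}. Also, $VG_Q(w)\leq VG(w,z)$ for $z\in Q$. Define
\[
\Phi(w,z):=\sum_{Q,t}t\,1_Q(z)\,V_{\cQ_{Q,t}}G_Q(w),\qquad\Theta:=\sum_{Q,t}t\,1_{U_{Q,t}\times Q}.
\]
Fix $q_0\in(2,q)$, and let $\kappa$ be given by the induction hypothesis for $N-1$, $q_0$ and $\delta_0$. Since $2\eta=2^{-(N-1)}$, that hypothesis applies to each $\cQ_{Q,t}$, and it gives
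\begin{equation}\label{eq:Phi0}
\int\Phi\leq\delta_0\int_U\Theta\,\big(1+(VG)^{q_0}\big).
\end{equation}

To estimate $\Theta$, note that $\sum_tt1_{U_{Q,t}}(w)\leq4\sup_{P\ni w}c(P,Q)$. Put
\[
g_Q(w):=\big\langle\abs{D_Q(b1_U)(w,\cdot\,)}^2\big\rangle_Q^{1/2}.
\]
For $\ell(Q)>\ell_0$, Minkowski's inequality gives $c(P,Q)\leq\ave{g_Q}_P^2$. With $M'$ denoting the strong maximal operator in $w$, it follows that
\[
\Theta(w,z)\leq4\cdot1_U(w,z)\Big(1+\sum_Q1_Q(z)\,M'g_Q(w)^2\Big).
\]
Moreover, $\sum_Q1_Q(z)g_Q(w)^2\leq S_N(b1_U)(w,z)^2$. The boundedness of $M'$ on $L^{2r}(\ell^2)$ and of $S_N$ on $L^{2r}$ now gives $\int\Theta^r\lesssim\abs{U}$ for $1<r<\infty$. Take $r=(q/q_0)'$ and use Young's inequality in \eqref{eq:Phi0}. We get
\begin{equation}\label{eq:Phi}
\int\Phi\lesssim\delta_0\mathcal A.
\end{equation}

\smallskip
\emph{Step 2: a pointwise bound.} We claim that
\begin{equation}\label{eq:pointwise}
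V_\cQ G\leq L\,M_N\Phi+CL^{-\gamma}\Psi,\qquad\Psi:=\big(M_N[1_U(VG)^2]\big)^{1/2},
\end{equation}
where $C$ and $\gamma>0$ do not depend on $L$ or $\delta_0$.

Fix a point $(w,z)$, a rectangle $J\ni(x_2,\dots,x_{N-1})$ and a cube $K\ni z$. Let $\cI:=\{I\ni x_1:I\times J\times K\in\cQ\}$, which we may assume to be non-empty. Let $Y$ be the UMD space of $E$-valued square integrable functions of $y^1$, and define $\xi_I:K\to Y$ by
\[
\xi_I(z'):=D_I\ave{G(\,\cdot\,,z')}_J(y^1_I).
\]
We must bound $\rad{(\ave{\xi_I}_K)_{I\in\cI}}$ by the right side of \eqref{eq:pointwise} at $(w,z)$.

For each $I\in\cI$, apply Lemma \ref{lem:stop} to $\beta=\ave{b}_{I\times J}$ on $K$. Since $I\times J\times K\subseteq U$, the numbers $c(Q)$ of that lemma are $c(I\times J,Q)$. Denote its output by $\alpha^I_Q$ and $\pi^I$. By part (i) of the lemma,
\begin{equation}\label{eq:identity}
\ave{\xi_I}_K=\Big\langle\sum_Q1_Q\,\alpha^I_Q\ave{\xi_I}_Q\Big\rangle_K+\ave{\pi^I\xi_I}_K.
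\end{equation}
If $\alpha^I_Q\neq0$, then part (ii) shows that $I\times J\in\cQ_{Q,t}$ for exactly one $t$, and that $\alpha^I_Q\leq Lt$. Splitting $\cI$ according to $t$ and using the contraction principle, we obtain
\[
\rad{(\alpha^I_Q\ave{\xi_I}_Q)_{I\in\cI}}\leq L\sum_tt\,V_{\cQ_{Q,t}}G_Q(w).
\]
So the first term of \eqref{eq:identity} contributes at most $L\ave{\Phi(w,\cdot\,)}_K\leq L\,M_N\Phi(w,z)$.

For the second term, part (iii) and Lemma \ref{lem:small} give
\[
\rad{(\ave{\pi^I\xi_I}_K)_{I\in\cI}}\lesssim L^{-\gamma}\big\langle\,\rad{(\xi_I)_{I\in\cI}}^2\big\rangle_K^{1/2}.
\]
Let $z'\in K$. Then $(w,z')\in U$, because $\cI\neq\emptyset$. Also $\rad{(\xi_I(z'))_{I\in\cI}}\leq VG(w,z')$, because $G$ is constant in the last variable on a small dyadic cube containing $z'$. The second term therefore contributes at most $CL^{-\gamma}\Psi(w,z)$, and \eqref{eq:pointwise} is proved.

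\smallskip
\emph{Step 3: integration.} Since $q>2$, we have $\norm{\Psi}_q\lesssim\norm{1_UVG}_q$, and hence $\int_U\Psi\lesssim\mathcal A$. Let $H:=\{L\,M_N\Phi>\delta/2\}$. By the weak type $(1,1)$ of $M_N$ and \eqref{eq:Phi}, $\abs{H}\lesssim L\delta_0\delta^{-1}\mathcal A$.

We use \eqref{eq:pointwise} on $U\setminus H$. Elsewhere we use the trivial bound $V_\cQ G\leq1_UVG$ and H\"older's inequality. This gives
\begin{align*}
\int V_\cQ G&\leq\frac\delta2\abs{U}+CL^{-\gamma}\mathcal A+\abs{H}^{1/q'}\mathcal A^{1/q}\\
&\leq\Big(\frac\delta2+CL^{-\gamma}+C\big(L\delta_0/\delta\big)^{1/q'}\Big)\mathcal A.
\end{align*}
Choose first $L$ and then $\delta_0$ so that the last factor in parentheses is at most $\delta$.
\end{proof}

\subsection{Summing over the levels}

\begin{proof}[Proof of $\norm{Sf}_p\lesssim\norm{Mf}_p$ for $p\leq1$]
We use induction on $N$, for all UMD spaces at once. First we note that
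\begin{equation}\label{eq:SV}
\norm{Sf}_p\lesssim\norm{Vf}_p.
\end{equation}
For $N=1$ the two sides are equal. For $N\geq2$ and fixed $x_1$, the function
\[
x'\mapsto\sum_{I\ni x_1}\eps^1_I\,D_If(y^1_I,x')
\]
is a finite Haar sum in $N-1$ variables with values in the UMD space $L^2(y^1,\eps^1;E)$. Its maximal function is $Vf(x_1,\cdot\,)$, and its square function is $Sf(x_1,\cdot\,)$. So \eqref{eq:SV} follows from the induction hypothesis by integrating in $x_1$.

Let $q:=4$, let $\delta>0$, and let $\kappa$ be given by Proposition \ref{prop:local}. The implicit constants below do not depend on $\delta$ or $\kappa$. Decompose $f=\sum_\mu a_\mu$ by Theorem \ref{thm:atoms}. For $\lambda\in2^\Z$, put
\[
G_\lambda:=\sum_{\mu\leq\lambda}a_\mu,\qquad B^0_\lambda:=\{Mf>\kappa\lambda\}\cup\bigcup_{\mu>\lambda}U_\mu,\qquad B_\lambda:=\hull_{2^{-d}}B^0_\lambda.
\]
Each $G_\lambda$ is a finite Haar sum, and the sets $B_\lambda$ decrease as $\lambda$ increases. By \eqref{eq:hull} and Theorem \ref{thm:atoms}(iii),
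\begin{equation}\label{eq:sumB}
\sum_\lambda\lambda^p\abs{B_\lambda}\lesssim\norm{Sf}_p^p+\kappa^{-p}\norm{Mf}_p^p.
\end{equation}
By Theorem \ref{thm:atoms}(ii),
\[
\lambda^{p/q-1}\norm{G_\lambda}_q\lesssim\sum_{\mu\leq\lambda}(\mu/\lambda)^{1-p/q}(\mu^pw_\mu)^{1/q},
\]
so Young's convolution inequality gives
\begin{equation}\label{eq:sumG}
\sum_\lambda\lambda^{p-q}\norm{G_\lambda}_q^q\lesssim\norm{Sf}_p^p.
\end{equation}

Suppose that $\ave{1_{B_\lambda}}_{I\times J}<1$. Then $\ave{1_{B^0_\lambda}}_{I\times J}<2^{-d}$, so for no child $I'$ of $I$ is $I'\times J$ contained in $B^0_\lambda$. By \eqref{eq:atomlocal} and the definition of $Mf$,
\begin{equation}\label{eq:agree}
\ave{G_\lambda}_{I'\times J}=\ave{f}_{I'\times J}\quad\text{and}\quad\abs{\ave{f}_{I'\times J}}_E\leq\kappa\lambda.
\end{equation}
Thus $G_\lambda/\lambda$ and $b=1_{B_\lambda}$ satisfy \eqref{eq:hyp}. Let
\[
\cQ_\lambda:=\big\{R:\ave{1_{B_\lambda}}_R\leq2^{-N}<\ave{1_{B_{\lambda/2}}}_R\big\},\qquad W_\lambda:=\hull_{2^{-N}}B_{\lambda/2}.
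\]
The rectangles of $\cQ_\lambda$ are contained in $W_\lambda$.

By \eqref{eq:sumB}, $\abs{B_\lambda}\to0$ as $\lambda\to\infty$. Hence a rectangle $I\times J$ either belongs to exactly one $\cQ_\lambda$, or satisfies \eqref{eq:agree} for all $\lambda$. In the latter case $D_I\ave{f}_J=0$. Therefore
\[
Vf\leq\sum_\lambda V_{\cQ_\lambda}f=\sum_\lambda V_{\cQ_\lambda}G_\lambda.
\]

Put $\mathcal A_\lambda:=\int_{W_\lambda}(1+(VG_\lambda/\lambda)^q)$. Then $\abs{W_\lambda}\leq\mathcal A_\lambda\lesssim\abs{B_{\lambda/2}}+\lambda^{-q}\norm{G_\lambda}_q^q$, by \eqref{eq:hull} and \eqref{eq:V}. H\"older's inequality and Proposition \ref{prop:local} give
\[
\int(V_{\cQ_\lambda}G_\lambda)^p\leq\abs{W_\lambda}^{1-p}(\delta\lambda\mathcal A_\lambda)^p\leq\delta^p\lambda^p\mathcal A_\lambda.
\]
We sum over $\lambda$ and use \eqref{eq:SV}, \eqref{eq:sumB} and \eqref{eq:sumG}:
\[
\norm{Sf}_p^p\leq C\delta^p\big(\norm{Sf}_p^p+\kappa^{-p}\norm{Mf}_p^p\big).
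\]
As $\norm{Sf}_p$ is finite, it remains to choose $\delta$ with $C\delta^p\leq1/2$. Theorem \ref{thm:main} is now proved.
\end{proof}

\section{Conjugation preserves the maximal Hardy space of the polydisc}\label{sec:polydisc}

This section proves Theorem \ref{thm:polydisc}. We write $u_r(z):=u(rz)$, and $\mathcal Pg$ for the iterated Poisson integral of a function $g$ on $\T^N$. Each $\Gamma(\zeta)$ is star-shaped with respect to $0$, so $u_r^*\leq u^*$.

\subsection{Reductions}
In each variable, $u^\sigma$ is holomorphic or antiholomorphic. Hence $\abs{u^\sigma_r}_E^{p/2}$ is subharmonic in each variable, and so it is dominated by the Poisson integral of its boundary values. The map $g\mapsto(\mathcal Pg)^*$ is bounded on $L^2(\T^N)$. Letting $r\to1$, we obtain
\[
\norm{u^*}_p\lesssim\sum_\sigma\norm{(u^\sigma)^*}_p\lesssim\sum_\sigma\sup_r\norm{u^\sigma_r}_{L^p(\T^N;E)}.
\]
This classical argument works in every complex Banach space.

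The series of $u_r$ converges absolutely on the closed polydisc. It therefore remains to prove that
\begin{equation}\label{eq:goal}
\norm{u^\sigma}_{L^p(\T^N;E)}\lesssim\norm{u^*}_p
\end{equation}
when $u$ is a \emph{polynomial}, by which we mean that only finitely many $c_j$ are non-zero. For $p>1$, this follows from the boundedness of the Riesz projection on $L^p(\T;E)$. Let $p\leq1$.

If $\sigma_k=0$, then setting $z_k=0$ leaves $u^\sigma$ unchanged and does not increase $u^*$. If all $\sigma_k$ vanish, \eqref{eq:goal} is trivial. Otherwise, after reducing the number of variables, we may assume that all $\sigma_k=\pm1$. Replacing $u$ by $u-u|_{z_k=0}$ then leaves $u^\sigma$ unchanged and at most doubles $u^*$. So we may also assume that $c_j=0$ whenever some $j_k=0$.

\subsection{A random walk in the disc}
Take $d=2$, and label the four children of each dyadic square by $1,i,-1,-i$. For $x\in[0,1)^2$, let $\theta_n(x)$ be the label of the square of side $2^{-n}$ that contains $x$. For small $h>0$, let $T:=\lceil h^{-5/2}\rceil$, and define
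\[
Z_0:=0,\qquad Z_n:=Z_{n-1}+h\,\theta_n1_{\{\abs{Z_{n-1}}<1-h\}},\qquad1\leq n\leq T.
\]
This is a martingale with values in $\D$, and
\[
1\geq\int\abs{Z_T}^2\geq h^2T\,\abs{\{\abs{Z_T}<1-h\}}.
\]
Thus $\abs{Z_T}\to1$ in measure as $h\to0$. For $j\geq1$, define the martingales
\[
m_{j,n}:=\sum_{l=1}^njZ_{l-1}^{j-1}(Z_l-Z_{l-1}),\qquad m_{-j,n}:=\overline{m_{j,n}},\qquad m_{0,n}:=1.
\]
In the Taylor expansion of $Z_l^j-Z_{l-1}^j$, the quadratic term is a martingale difference of size $O_j(h^2)$, because $\theta_l^2$ has mean zero. The remainder is $O_j(h^3)$. By Doob's inequality, for each $j\in\Z$,
\begin{equation}\label{eq:taylor}
\Big\lVert\max_{n\leq T}\abs{m_{j,n}-Z_n^{[j]}}\Big\rVert_2\lesssim_jh^2T^{1/2}+h^3T\longrightarrow0\qquad(h\to0).
\end{equation}
In particular $\int Z_T^{[j]}\to0$ for $j\neq0$. So the law of $Z_T$ converges to the uniform distribution on $\T$.

For a polynomial $v$ with coefficients $c_j$, define on $([0,1)^2)^N$
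\[
F_v(x):=\sum_jc_j\prod_{k=1}^Nm_{j_k,T}(x_k),\qquad Z_{\mathbf n}(x):=\big(Z_{n_1}(x_1),\dots,Z_{n_N}(x_N)\big).
\]
Let $F_{v,\mathbf n}$ be the conditional expectation of $F_v$ on the rectangles with side lengths $2^{-n_1},\dots,2^{-n_N}$. It is obtained by replacing $m_{j_k,T}$ with $m_{j_k,n_k}$. By \eqref{eq:taylor} and the independence of the variables $x_k$, as $h\to0$,
\begin{equation}\label{eq:limit}
\Big\lVert\max_{\mathbf n}\abs{F_{v,\mathbf n}-v(Z_{\mathbf n})}\Big\rVert_2\to0,\qquad\norm{F_v}_s\to\norm{v}_{L^s(\T^N)}\quad(0<s\leq2).
\end{equation}

\subsection{Rotating the decoupled increments}
By our reductions, $F_u$ and $F_{u^\sigma}$ have mean zero in each variable. Extended by zero, they are finite Haar sums.

Let $I\subseteq[0,1)^2$ be a dyadic square, and let $\theta^k_I$ be the label of the child of $I$ that contains $y^k_I$. For $j\neq0$, the decoupled difference $D_Im_{j,T}(y^k_I)$ is a deterministic multiple of $(\theta^k_I)^{\sgn j}$. The labels $\theta^k_I$ are independent and uniformly distributed. Given $l\in\{0,1,2,3\}^N$, their joint law is therefore unchanged if each $\theta^k_I$ is multiplied by $i^{l_k}$. Consequently
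\[
SF_{u_{(l)}}=SF_u,\qquad\text{where}\quad u_{(l)}:=\sum_{\tau\in\{-1,1\}^N}i^{\,l\cdot\tau}u^\tau.
\]
Since $u^\sigma=4^{-N}\sum_li^{-l\cdot\sigma}u_{(l)}$, we have $SF_{u^\sigma}\leq SF_u$ pointwise. Both halves of Theorem \ref{thm:main} now give
\begin{equation}\label{eq:chain}
\norm{F_{u^\sigma}}_p\leq\norm{MF_{u^\sigma}}_p\lesssim\norm{SF_{u^\sigma}}_p\leq\norm{SF_u}_p\lesssim\norm{MF_u}_p,
\end{equation}
uniformly in $h$. By \eqref{eq:limit}, the left side tends to $\norm{u^\sigma}_{L^p(\T^N;E)}$.

It remains to estimate $MF_u=\max_{\mathbf n}\abs{F_{u,\mathbf n}}_E$. The function $g:=(u^*)^{p/2}$ is continuous on $\T^N$, since $u$ is uniformly continuous and $\Gamma(\zeta)=\zeta\Gamma(1)$. For $z\in\D$, the arc $\{\zeta:z\in\Gamma(\zeta)\}$ has harmonic measure at $z$ bounded below by an absolute constant. Hence
\[
\abs{u(z)}_E^{p/2}\lesssim\mathcal Pg(z),\qquad z\in\D^N.
\]
Given $\rho>0$, choose a real-valued polynomial $v$ with $g\leq v\leq g+\rho$ on $\T^N$. Then $\abs{u}_E^{p/2}\lesssim v$ on $\D^N$. By \eqref{eq:limit} and Doob's inequality in each variable,
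\begin{align*}
\limsup_{h\to0}\norm{MF_u}_p^p&\lesssim\limsup_{h\to0}\int\max_{\mathbf n}v(Z_{\mathbf n})^2\\
&\leq4^N\lim_{h\to0}\norm{F_v}_2^2\leq4^N\big(\norm{g}_2+\rho\big)^2.
\end{align*}
Let $\rho\to0$, and note that $\norm{g}_2^2=\norm{u^*}_p^p$. Together with \eqref{eq:chain}, this proves \eqref{eq:goal} and Theorem \ref{thm:polydisc}.\qed

\section{Product paraproducts are bounded}

\begin{proof}[Proof of Corollary \ref{cor:para}]
Let $\norm{b}_{\BMO}=1$. We use the John--Nirenberg inequality of Chang and Fefferman \cite{CF},
\begin{equation}\label{eq:JN}
\norm{b_U}_s\lesssim\abs{U}^{1/s},\qquad1<s<\infty.
\end{equation}
For any $N$, it follows by duality from Theorem \ref{thm:atoms}. Indeed, let $g$ be a scalar finite Haar sum, and decompose $g_U$ with $p=1$ and $q=2$. Then
\[
\abs{\ave{b_U,g}}\leq\sum_\mu\norm{b_{U_\mu}}_2\norm{a_\mu}_2\lesssim\norm{S(g_U)}_1\lesssim\abs{U}^{1/s}\norm{g}_{s'}.
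\]

Now fix $r\in(1,p)$, and choose $s,q\in(1,\infty)$ with $1/r+1/s+1/q=1$. Let $g$ be an $E^*$-valued finite Haar sum; such functions are dense in $L^{p'}(\R^{dN};E^*)$. Decompose $g=\sum_\mu a_\mu$ by Theorem \ref{thm:atoms} with the exponents $p'$ and $q$.

Let $\phi$ be the decreasing rearrangement of $\abs{f}_E$, and put $\psi(t):=(t^{-1}\int_0^t\phi^r)^{1/r}$. Then $\psi$ is decreasing, and $\norm{\psi}_p\lesssim\norm{f}_p$ by Hardy's inequality.

Only the rectangles inside $U_\mu$ contribute to $\ave{\Pi_bf,a_\mu}$. We may therefore replace $b$ by $b_{U_\mu}$ and $f$ by $f1_{U_\mu}$ in this pairing. Since $\Pi_bf=T_fb$, Lemma \ref{lem:key} and \eqref{eq:JN} give
\[
\abs{\ave{\Pi_bf,a_\mu}}\lesssim\norm{f1_{U_\mu}}_r\norm{b_{U_\mu}}_s\norm{a_\mu}_q\lesssim\mu\,w_\mu\psi(w_\mu)\leq\mu\int_0^{w_\mu}\psi.
\]
A sum of distinct powers of $2$ is at most twice its largest term. Hence
\begin{align*}
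\abs{\ave{\Pi_bf,g}}&\lesssim\norm{\psi}_p\Big\lVert\sum_\mu\mu1_{(0,w_\mu)}\Big\rVert_{p'}\lesssim\norm{f}_p\Big(\sum_\mu\mu^{p'}w_\mu\Big)^{1/p'}\\
&\lesssim\norm{f}_p\norm{Sg}_{p'}\lesssim\norm{f}_p\norm{g}_{p'}.\qedhere
\end{align*}
\end{proof}

\end{document}
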